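\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Symbolic Dynamics at a Single Node Determines the Whole Coupled Map Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusively coupled logistic or tent maps on a connected weighted network, and record only whether one node lies below or above a threshold. We prove that, for random initial conditions, the probabilities of the resulting words determine the size of the network, all its connections, the coupling strength and the position of the observed node. Any two non-isomorphic networks are distinguished by an open dense set of thresholds in an explicit interval. No observability assumption is made. We need a nonresonance condition, which holds on every graph for all couplings $\varepsilon<1/4$ and for all but countably many $\varepsilon<1$. For tent maps with $\varepsilon\le 1/25$, whatever the size of the network, one typical time series suffices, and we give explicit formulas for the number of nodes and the sum of the Lyapunov exponents. It follows that, for generic thresholds, all nodes have exactly the same symbolic statistics if and only if the network is vertex-transitive.
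\end{abstract}
\maketitle

{\bf A large interacting system can often be watched at only one place, and only coarsely. Simulations of coupled chaotic maps have suggested that such a record still follows some global features of the system. We show that in principle it contains the complete wiring diagram. The information sits in long quiet stretches of the record. The observed node can stay small for a long time only if all the other nodes are small as well, so that during these stretches it speaks for the whole network. Chains of such stretches probe the connections finely enough to separate even graphs that look identical from one node under linear dynamics.}

\section{Introduction}

Coupled map networks are a standard setting for asking how the architecture of a system shapes its dynamics \cite{kaneko}. The inverse question is how much of the system can be recovered from a limited observation. Symbolic dynamics at a single node, with one bit per time step, is an extreme case.

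Jalan, Jost and Atay \cite{JJA} studied this case numerically. They found a homogeneous unsynchronized phase, in which all nodes have almost the same transition probabilities. In that phase the transition probabilities at any node follow the largest Lyapunov exponent qualitatively, although they do not give its value. The same authors used local symbols to detect synchronization \cite{JAJ} and transmission delays \cite{AJJ}. Symbolic descriptions that use all the sites of a lattice were developed in \cite{pethel}.

Later work on network inference has mostly used richer data. Connections have been reconstructed from real-valued \cite{topal} or binary \cite{ma} records of all nodes, and numerically when some nodes are hidden \cite{hidden}. Identifiability theorems exist for nonlinear networks with external excitation \cite{ident}. The number of nodes can be inferred from real-valued records of a few nodes by rank conditions \cite{garin,haehne} or by probing \cite{tyloo}. Rank methods depend on observability \cite{porfiri}, which symmetries of the network can destroy \cite{whalen}. Delay embedding \cite{takens} needs a generic system and a real-valued signal, and gives the dynamics only up to a change of coordinates. We know of no earlier theorem that recovers an arbitrary graph of unknown size from the symbols of one node.

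In this paper we prove such a theorem for the model of \cite{JJA}. The qualitative relation between local symbols and global properties is thereby replaced by an exact one, since every global property is a function of the network. Symmetric and cospectral graphs are included. For example, the Shrikhande graph and the $4\times4$ rook's graph are strongly regular with the same parameters, so under linear diffusion they produce the same set of signals at a node. The symbols of coupled logistic maps tell them apart.

Section II sets up the model and Section III states the results. Section IV describes the network during a long run of one symbol. Section V recovers the architecture from chains of such runs. Section VI treats single time series of coupled tent maps.

\section{Model and symbolic dynamics at a node}

Let $w_{jl}=w_{lj}\ge0$, $w_{jj}=0$, be the weights of a connected graph with $N\ge2$ nodes, and let $k_j=\sum_lw_{jl}$. For $0<\varepsilon<1$ we consider
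\begin{equation}
x_j(t+1)=f(x_j(t))+\frac{\varepsilon}{k_j}\sum_l w_{jl}\,[f(x_l(t))-f(x_j(t))].
\end{equation}
The local map $f(x)=1-|2x-1|^q$ is the tent map ($q=1$) or the logistic map $4x(1-x)$ ($q=2$), and is known to the observer. We write the dynamics on $Q=[0,1]^N$ as $F(x)=Af(x)$, where $A_{jj}=1-\varepsilon$ and $A_{jl}=\varepsilon w_{jl}/k_j$ for $j\neq l$. Scalar functions act on vectors coordinatewise.

We use the maximum norm, and put $\one=(1,\dots,1)^T$, $c=\one/2$ and $\gamma=f'(0)=2^q$. The map $F$ has Lipschitz constant $\gamma$. The synchronized states $\xi\one$ form the {\it diagonal}. With $\pi_j=k_j/\sum_lk_l$, the matrix $A$ is self-adjoint for the inner product $\sum_j\pi_ju_jv_j$. Its eigenvalues lie in $[1-2\varepsilon,1]$, and
\[
A\one=\one,\qquad \pi\cdot Az=\pi\cdot z,\qquad A^nz\to(\pi\cdot z)\one .
\]
Constants $C$ may depend on the network and the threshold.

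A {\it rooted network} $(A,i)$ is a network with an observed node $i$. Two rooted networks are {\it isomorphic} if a relabelling of the nodes takes $A$ to $A'$ and $i$ to $i'$. Note that $A$ determines $N$, $\varepsilon$, and the weights up to a common factor.

Given a threshold $a$, node $i$ shows the symbol $\alpha$ at time $t$ if $x_i(t)<a$, and $\beta$ otherwise. If $x(0)$ has distribution $\nu$, we write $P_a(W)$ for the probability that the symbol sequence begins with the word $W$. We call $\nu$ {\it regular} if it has a bounded density, and each point $\xi\one$ with $0<\xi<1$ has a neighbourhood on which this density is bounded away from zero. The uniform distribution is regular.

We use thresholds below $a_0(A)$, where $a_0=1/2$ if $\varepsilon<1/2$, and $a_0=\eta^N/4$ otherwise. Here $\eta\le1/2$ is the smallest positive entry of $A$.

A pair $A,A'$ is {\it nonresonant} if both matrices are invertible and
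\begin{equation}
|\lambda/\lambda'|\notin\{2^p:p\in\mathbb Z\}\quad\text{for all distinct }\lambda,\lambda'\in\operatorname{spec}A\cup\operatorname{spec}A'.
\label{nr}
\end{equation}
This always holds for $\varepsilon,\varepsilon'<1/4$, because the spectra then lie in $(1/2,1]$. For any two weighted graphs with a common $\varepsilon$, it holds for all but countably many $\varepsilon\in(0,1)$. Indeed, the eigenvalues are affine functions of $\varepsilon$ that equal $1$ at $\varepsilon=0$, so each possible violation excludes at most one value.

\section{Global properties from local symbols}

Our main result is the following.

\begin{theorem}
Let $(A,i)$ and $(A',i')$ be non-isomorphic rooted networks, of any sizes, with the same local map, logistic or tent. Suppose that $A,A'$ are nonresonant, and let $\nu,\nu'$ be any regular initial distributions. Then the thresholds $a$ for which $P_a(W)\ne P'_a(W)$ for some word $W$ form an open dense subset of $(0,\min\{a_0(A),a_0(A')\})$.
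\end{theorem}

The two distributions need not be known or related. This freedom allows us to apply the theorem to stationary states, and hence to a single time series.

\begin{theorem}
Let $f$ be the tent map and $\varepsilon\le1/25$. On every connected network, $F$ has a unique absolutely continuous invariant probability measure $\mu$, and $\mu$ is regular. For each threshold and Lebesgue-almost every initial condition, every word $W$ occurs at node $i$ with frequency $P_a(W)$, computed with $\nu=\mu$. For every $a\in(0,1/2)$,
\begin{equation}
N=-\lim_{m\to\infty}\frac1m\log_2P_a(\alpha^m).
\label{size}
\end{equation}
For every $a\in(1/4,1/2)$ and all sufficiently large $n$, the Lyapunov exponents $\chi_1,\dots,\chi_N$ satisfy
\begin{equation}
\sum_j\chi_j=\frac1n\Big[N\ln2-\lim_{k\to\infty}\frac1k\ln P_a\big((\alpha^{n-2}\beta\beta)^k\big)\Big].
\label{lyap}
\end{equation}
\end{theorem}

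This stationary state is chaotic and unsynchronized: $F$ is piecewise expanding, and $\mu$ gives no mass to the sets $\{x_j=x_l\}$.

A countable intersection of open dense sets is residual, and hence dense by Baire's theorem. So one threshold can serve for all graphs at once.

\begin{corollary}
Consider all rooted networks with rational weights and rational $\varepsilon<1/4$, with uniform initial conditions. There is a residual set of thresholds $a\in(0,1/2)$, for each of which $P_a$ determines the rooted network within this family up to isomorphism. For tent maps with rational $\varepsilon\le1/25$, the same holds for the word frequencies in one typical time series. These frequencies then determine every Lyapunov exponent exactly.
\end{corollary}

Now take $A'=A$ and vary the root. The uniform distribution is invariant under automorphisms of the network, and by uniqueness so is $\mu$. We obtain the following.

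\begin{corollary}
Let the pair $A,A$ be nonresonant, and let $\nu$ be uniform or the measure of Theorem 2. For an open dense set of $a\in(0,a_0)$, two nodes have the same word probabilities if and only if an automorphism maps one to the other. In particular, all nodes have the same word probabilities if and only if the network is vertex-transitive.
\end{corollary}

That symmetry should lead to homogeneity was noted in \cite{JJA}, and Corollary 2 gives the converse. It concerns exact equality for all words, so it does not conflict with the near equality of two-symbol statistics reported there for random networks.

\section{Long runs and the synchronized state}

From now on $A$ is invertible. We have $F(x)=0$ only when $x$ is a corner of $Q$, and $F(x)=\one$ only when $x=c$. The only corners in $AQ$ are $0$ and $\one$, because $(Az)_j\in\{0,1\}$ forces $z\in Q$ to take that value at $j$ and at all its neighbours. By compactness we get, for fixed $a>0$:

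\begin{itemize}
\item[$(*)$] If $x(t+2)$ is close to $0$ and $x_i(t+1)\ge a$, then $x(t+1)$ is close to $\one$ and $x(t)$ is close to $c$.
\end{itemize}

Define
\begin{align*}
E_m(a)&=\{y\in AQ:\ (F^ty)_i<a\text{ for }0\le t\le m\},\\
U_m(a)&=\{x:\ \|x-c\|<1/4,\ F^2(x)\in E_m(a)\}.
\end{align*}
Both sets increase with $a$.

\begin{lemma}
Let $0<a<a_0$.

(i) $\|y\|\le C\gamma^{-m}$ for $y\in E_m(a)$.

(ii) As $m\to\infty$, the distance from $F^m(y)$ to the diagonal tends to zero uniformly in $y\in E_m(a)$. For large $m$, the points $y,F(y),\dots,F^m(y)$ all lie in $[0,1/2)^N$.

(iii) The sets $U_m(a)$ shrink to $c$, and $2^{Nm}\vol U_m(a)$ converges to a positive continuous function of $a$.
\end{lemma}

\begin{pf}
(i) Suppose first that the orbit of $y\in AQ$ has $x_i(t)\le a$ for all $t\ge0$. Put $M_j=\sup_tf(x_j(t))$. If $\varepsilon<1/2$, then $x_i(t+1)\ge2(1-\varepsilon)x_i(t)$, so $M_i=0$. Otherwise $M_i\le4a$. In both cases $M_i<\eta^N$.

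Let $M_j<\eta$ and let $l$ be a neighbour of $j$. Then $x_j(t+1)\ge\eta f(x_l(t))$ and $1-x_j(t+1)\ge\eta(1-M_j)>\eta/2$. Since $f(x)\ge2\min\{x,1-x\}$, we get $M_j\ge\min\{2\eta f(x_l(t)),\eta\}$, and hence $M_l\le M_j/\eta$. By connectedness, $M_j<\eta$ for all $j$. Thus $x(t)\in[0,1/2)^N$ for $t\ge1$. In this region $\pi\cdot x$ at least doubles at each step, so $x(1)=0$. Hence $y$ is a corner in $AQ$ with $y_i\le a$, that is, $y=0$.

By compactness, $E_m(a)$ shrinks to $0$. Choose $m_0$ with $E_{m_0}(a)\subset[0,1/2)^N$. For $y\in E_m(a)$ and $t\le m-m_0$ we have $x(t)\in E_{m_0}(a)$, and the doubling gives $\|x(t)\|\le C2^{t-m}$. Since $f(x)\ge\gamma x(1-x)$ on $[0,1/2]$,
\[
1\ge\pi\cdot x(m-m_0)\ge\gamma^{m-m_0}(\pi\cdot y)\prod_{t<m-m_0}(1-\|x(t)\|).
\]
The product is bounded away from zero, which proves (i).

(ii) Let $\Phi(u)=\operatorname{dist}(u,2\mathbb Z)$ for the tent map and $\Phi(u)=\sin^2\!\sqrt u$ for the logistic map. Then $\Phi(\gamma u)=f(\Phi(u))$, and $\Phi(u)=u+O(u^2)$ for $u\ge0$. We claim that
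\begin{equation}
F^m(\gamma^{-m}z)\to\Phi(\pi\cdot z)\one
\label{exit}
\end{equation}
uniformly for $z$ in bounded subsets of $[0,\infty)^N$. For fixed $l$,
\[
F^l(\gamma^{-m}z)-\Phi(\gamma^{l-m}\pi\cdot z)\one=\gamma^{l-m}\,[A^lz-(\pi\cdot z)\one+o(1)].
\]
Applying $F^{m-l}$ to the two points on the left shows that the two sides of (\ref{exit}) differ by at most $\|A^lz-(\pi\cdot z)\one\|+o(1)$. Letting $m\to\infty$ and then $l\to\infty$ proves the claim.

With (i), this gives the first assertion. The second is known for $t\le m-m_0$. At the remaining times $x(t)$ is close to the diagonal and $x_i(t)<a<1/2$.

(iii) The sets shrink to $c$ by (i), since $c$ is the only solution of $F^2(x)=0$ with $\|x-c\|\le1/4$. Write $x=c+2^{-m}v$ and $z=\gamma^mF^2(x)$. As $x\to c$,
\[
\pi\cdot z=(1+o(1))\,\phi(v),\qquad \phi(v)=\gamma\sum_j\pi_j|2v_j|^q .
\]
By (i), $v$ is bounded on $U_m(a)$, uniformly in $m$. For fixed $v$, the point $F^{m-l}(F^2x)$ has norm at most $\gamma^{-l}\|z\|$ for all $l\le m$. By (\ref{exit}) it tends to $\Phi(\gamma^{-l}\phi(v))\one$ for each fixed $l$.

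Let $\tau(a)$ be the least positive solution of $\Phi(\tau)=a$. Since $a<1/2$, $\Phi$ increases on $[0,\gamma\tau]$. If $\phi(v)<\tau$, it follows that $x\in U_m(a)$ for large $m$. If $\phi(v)>\tau$, some $\gamma^{-l}\phi(v)$ lies in $(\tau,\gamma\tau]$, so $x\notin U_m(a)$ for large $m$. Dominated convergence gives $2^{Nm}\vol U_m(a)\to\tau(a)^{N/q}\vol\{\phi<1\}$.
\end{pf}

\section{Relation between symbolic statistics and network architecture}

We now prove Theorem 1. Preimages of null sets under $F$ are null, so each $P_a(W)$ is continuous in $a$. The set of distinguishing thresholds is therefore open. For density, we assume throughout this section that $P_a=P'_a$ for all $a$ in some open subinterval of $(0,\min\{a_0(A),a_0(A')\})$, and we construct an isomorphism. Primes refer to the second network.

\subsection{Chains of runs}

Let $g:[0,1]\to[0,1/2]$ be the left inverse branch of $f$, and put $B=A^{-1}$ and $\Psi(y)=g(By)$. For $\sigma\in\{\pm1\}^N$, let $\hat\sigma$ be the diagonal matrix with entries $\sigma_j$. Suppose that $F(x)\in[1/2,1]^N$, that $F^t(x)\in[0,1/2]^N$ for $2\le t<n$, and that $F^n(x)=y$. Then $F(x)=\one-\Psi^{n-1}(y)$, so for some $\sigma$
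\begin{equation}
x=G_{\sigma,n}(y):=c+\tfrac12\hat\sigma\,[B\Psi^{n-1}(y)]^{1/q}.
\label{G}
\end{equation}
Conversely, each $G_{\sigma,n}$ is an analytic local inverse of $F^n$ near $y=c$. Since $\Psi$ preserves the diagonal,
\begin{equation}
G_{\sigma,n}(c)=c+\zeta_n\sigma,\qquad DG_{\sigma,n}(c)=d_n\hat\sigma B^n .
\label{DG}
\end{equation}
Here $d_n>0$ depends only on $f$ and $n$. We have $\zeta_n=2^{-n-1}$ for the tent map and $\zeta_n=\frac12\sin(2^{-n-1}\pi)$ for the logistic map.

Points $s$ with $f^r(s)=1/2$ for some even $r$ are dense. Choose one in our interval of thresholds that is not of the form $g^l(1/2)$. Within that interval choose $J=[a_-,a_+]$, with $s$ in its interior, so small that $g(a_+)<a_-$, that $J$ contains no point $g^l(1/2)$, and that $s$ is its only point in $\bigcup_{l\le r}f^{-l}(1/2)$. Let $H$ be the local inverse of $F^r$ with $H(c)=s\one$. Then $DH(c)=B^r/(f^r)'(s)$.

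Define $p\ge1$ by $g^p(1/2)<s<g^{p-1}(1/2)$. Let $W_s$ be the word formed by the symbols of $f(s),\dots,f^{r+1}(s)=1$. It is the same for all $a\in J$. Our test words are
\[
W=\alpha^{n_0+1}\,W_s\,\omega_{n_1}\cdots\omega_{n_k},\qquad\omega_n=\alpha^{n-p-1}\beta^{p+1},\qquad k\ge1.
\]
We call $(n_0,\dots,n_k)$ {\it admissible} if $n_0$ is large enough and each $n_j$ is large enough in terms of its predecessors, for both networks. For sign vectors $\sigma_1,\dots,\sigma_k$ define, near $y=c$, the analytic functions
\[
Y_j(y)=[H\circ G_{\sigma_1,n_1}\circ\dots\circ G_{\sigma_j,n_j}(y)]_i,\qquad 0\le j\le k .
\]
Let $\mathcal X$ be the set of values $Y_k(c)$ as the sign vectors vary. It is a finite subset of the interior of $J$.

\begin{lemma}
We have $N=N'$, and $\mathcal X=\mathcal X'$ for all admissible $(n_0,\dots,n_k)$.
\end{lemma}

\begin{pf}
Put $t_0=n_0+r$ and $t_j=t_{j-1}+n_j$, so that $\omega_{n_j}$ occupies the times $t_{j-1}+2,\dots,t_j+1$. Let $Z$ be the finite set of $z\in F^{-t_k}(c)$ whose orbit has $x_i\le a_+$ wherever $W$ has $\alpha$, and $x_i\ge a_-$ wherever $W$ has $\beta$. We first describe these orbits, using Lemma 1 with a threshold slightly above $a_+$.

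For $j<k$, Lemma 1(i) and $(*)$ show that $x(t_j)$ is close to $c$ and $x(t_j+1)$ is close to $\one$, with errors tending to zero as $n_{j+1}\to\infty$. By Lemma 1(ii), the run in $\omega_{n_j}$ stays in $[0,1/2)^N$ and ends at time $t_j-p$ near a point $\xi\one$, where $\xi\le a_+$ and $f^p(\xi)$ is close to $1/2$. As $f^p$ is injective on $[0,g^{p-1}(1/2)]$, $\xi$ is close to $g^p(1/2)$. The orbit therefore remains in $[0,1/2)^N$ up to time $t_j-1$. By (\ref{G}), $x(t_{j-1})=G_{\sigma_j,n_j}(x(t_j))$ for some $\sigma_j$. So this part of the orbit is as close as we wish to the orbit of $c+\zeta_{n_j}\sigma_j$.

Likewise $x(1),\dots,x(n_0)$ lie in $[0,1/2)^N$, and $x(n_0)$ is near a point $\tilde s\one$ with $f^r(\tilde s)=1/2$. The map $F^r$ is a local diffeomorphism at that point. For large $n_1$, the points $x(1),\dots,x(t_0)$ are thus as close as we wish to the synchronized orbit of $g^{n_0-1}(\tilde s)\one$, and $f(x(0))=Bx(1)$ is close to $g^{n_0-1}(\tilde s)\one$.

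Two facts follow for admissible lengths. First, no coordinate equals $0$, $1/2$ or $1$ before time $t_k$, so $F^{t_k}$ has a smooth local inverse $R_z$ with $R_z(c)=z$. Second, by the choice of $J$, we have $x_i(t)\notin J$ for all $t$, except that $x_i(n_0)=Y_k(c)$ when $\tilde s=s$.

Conversely, every choice of sign vectors gives the point
\[
z=\Psi^{n_0}\circ H\circ G_{\sigma_1,n_1}\circ\dots\circ G_{\sigma_k,n_k}(c)
\]
of $Z$. It lies near $g^{n_0}(s)\one$, where the density of $\nu$ is bounded away from zero.

Now fix $a\in J\setminus\mathcal X$. By Lemma 1(i) and $(*)$, the initial points that produce $W\alpha^{m+1}$ can accumulate only on $Z$ as $m\to\infty$. The two facts then give, for large $m$,
\begin{equation}
P_a(W\alpha^{m+1})=\sum_{z\in Z,\ (F^{n_0}z)_i<a}\nu\big(R_z(U_m(a))\big).
\label{sum}
\end{equation}
For $a=a_+$, Lemma 1(iii) places this between two positive multiples of $2^{-Nm}$. Hence $N=N'$. For $\xi$ in the interior of $J$, consider
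\[
\liminf_{\delta\downarrow0}\ \limsup_{m\to\infty}\ 2^{Nm}\big[P_{\xi+\delta}(W\alpha^{m+1})-P_{\xi-\delta}(W\alpha^{m+1})\big].
\]
If $\xi\notin\mathcal X$, the same points $z$ occur in both sums (\ref{sum}). The bracket then lies between $0$ and $C\vol(U_m(\xi+\delta)\setminus U_m(\xi-\delta))$, and the expression vanishes by Lemma 1(iii). If $\xi\in\mathcal X$, no term decreases, and a new term of size at least $C^{-1}\vol U_m(\xi+\delta)$ appears. The expression is then positive. Thus the probabilities determine $\mathcal X$.
\end{pf}

\subsection{Products of coupling matrices}

Put $\ell=e_i^TB^r$, where $e_i$ is the $i$th unit vector.

\begin{lemma}
For any sign vectors $\sigma_1,\dots,\sigma_k$ there are sign vectors $\sigma'_1,\dots,\sigma'_k$ such that, for all integers $m_1,\dots,m_{k-1}\ge0$,
\begin{equation}
\ell\,\hat\sigma_1A^{m_1}\hat\sigma_2\cdots A^{m_{k-1}}\hat\sigma_k\one
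=\ell'\hat\sigma'_1A'^{\,m_1}\hat\sigma'_2\cdots A'^{\,m_{k-1}}\hat\sigma'_k\one .
\label{kernel}
\end{equation}
\end{lemma}

\begin{pf}
Fix $n_0$. By Lemma 2, for each admissible $(n_1,\dots,n_k)$ some choice of primed signs gives $Y_k(c)=Y'_k(c)$. There are finitely many choices. Apply the pigeonhole principle to $n_k$, then to $n_{k-1}$, and so on. This gives one choice that works on an infinitely branching tree: for infinitely many $n_1$, for each of these for infinitely many $n_2$, and so forth. We keep this choice and take all lengths from the tree.

The functions $Y_{k-1}(c+\zeta\sigma_k)$ and $Y'_{k-1}(c+\zeta\sigma'_k)$ agree along a sequence of nonzero $\zeta\to0$. Hence
\begin{equation}
DY_j(c)\,u=DY'_j(c)\,u'\quad\text{for all }(n_1,\dots,n_j)\text{ in the tree}
\label{ind}
\end{equation}
holds with $j=k-1$, $u=\sigma_k$ and $u'=\sigma'_k$.

Suppose (\ref{ind}) holds for some $j\ge1$ and fixed vectors $u,u'$. Fix $n_1,\dots,n_{j-1}$ and write $n=n_j$. Let $\Pi_\lambda$ be the spectral projection of $A$ at $\lambda$, taken to be zero if $\lambda$ is not an eigenvalue. The chain rule and (\ref{DG}) give, after cancelling $d_n$,
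\[
\sum_{\lambda\in\operatorname{spec}A\cup\operatorname{spec}A'}\lambda^{-n}\psi_\lambda(2^{-n})=0
\]
for infinitely many $n$, where
\[
\psi_\lambda(2^{-n})=DY_{j-1}(c+\zeta_n\sigma_j)\,\hat\sigma_j\Pi_\lambda u-DY'_{j-1}(c+\zeta_n\sigma'_j)\,\hat\sigma'_j\Pi'_\lambda u' .
\]
Each $\psi_\lambda$ is analytic at $0$, because $\zeta_n$ is analytic in $2^{-n}$. If $\psi_\lambda$ vanishes to finite order $p_\lambda\geq0$, its term is asymptotic to a nonzero multiple of $(2^{p_\lambda}\lambda)^{-n}$. By (\ref{nr}) these bases have distinct moduli. If there were any such term, one would dominate, and the sum would be nonzero for all large $n$.

Hence every $\psi_\lambda$ is identically zero, and $\sum_\lambda\lambda^{m}\psi_\lambda(0)=0$ for all $m\ge0$. This is (\ref{ind}) for $j-1$, with the vectors $\hat\sigma_jA^mu$ and $\hat\sigma'_jA'^{\,m}u'$. At $j=0$ we reach (\ref{kernel}), since $DY_0(c)=\ell/(f^r)'(s)$.
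\end{pf}

\subsection{Recovery of the connections}

Suppose first that $N=2$. Take $k=2$ and $\sigma_1=\sigma_2=(1,-1)^T$. The left side of (\ref{kernel}) is $(1-2\varepsilon)^{m_1}$, and the right side is a fixed combination of $1$ and $(1-2\varepsilon')^{m_1}$. So $\varepsilon=\varepsilon'$. The two nodes are interchangeable, and the rooted networks are isomorphic.

Let $N\ge3$. For a diagonal sign matrix $S$ put $A_S=SAS$. These matrices generate the full matrix algebra. To see this, let $jl$ be an edge and average $S_{jj}S_{ll}A_S$ over $S$. The result is $A_{jl}e_je_l^T+A_{lj}e_le_j^T$, whose square is a positive multiple of $e_je_j^T+e_le_l^T$. Multiplying two such squares, for edges that share exactly one node, isolates one diagonal matrix unit. Connectedness then gives all the diagonal units, and from them all matrix units.

With $S_j=\hat\sigma_1\cdots\hat\sigma_j$, the left side of (\ref{kernel}) becomes
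\[
\ell\,A_{S_1}^{m_1}\cdots A_{S_{k-1}}^{m_{k-1}}S_k\one ,
\]
and the $S_j$ can be chosen freely. Take $S_k=I$, and let $S_1,\dots,S_{k-1}$ consist of many copies of a list of all sign matrices. With enough copies, $2N$ of the corresponding primed lists coincide. Their common value defines a map $S\mapsto S'$. Choose exponents in $\{0,1\}$ that select at most one factor from each of these $2N$ lists, and none elsewhere. With $u'=S'_k\one$ we find that the functional $(\ell,-\ell')$ vanishes on
\begin{equation}
\big(A_{R_1}\cdots A_{R_l}\one,\ A'_{R'_1}\cdots A'_{R'_l}u'\big)\in\mathbb R^{2N}
\label{pairs}
\end{equation}
for all sign matrices $R_1,\dots,R_l$ with $0\le l\le2N$.

The next step is the usual uniqueness argument for minimal linear representations \cite{schutz}. The spans of the vectors (\ref{pairs}) of length at most $l$ increase with $l$, and are constant from the first repetition on. So the lengths $l\le2N$ already span a space $V$ that is invariant under every $A_S\oplus A'_{S'}$.

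The first projection of $V$ is onto $\mathbb R^N$, because the $A_S$ generate all matrices. The second projection is injective: if $(u,0)\in V$, then $\ell Mu=0$ for every matrix $M$, so $u=0$. Hence $\dim V=N$, and $V$ is the graph of an invertible matrix $T$ with
\begin{equation}
TA_S=A'_{S'}T\ \text{ for all }S,\qquad T\one=u',\qquad \ell=\ell'T .
\label{T}
\end{equation}

The matrices $A_S$ and $A'_{S'}$ are self-adjoint for the inner products given by $\pi$ and $\pi'$. Therefore $T^*T$ commutes with every $A_S$ and is a scalar. Sign vectors have norm one in both inner products, and $T\one=u'$, so $T$ is an isometry.

The fixed space of $A_S$ is spanned by $S\one$, and that of $A'_{S'}$ by $S'\one$. It follows that $TS\one=\pm S'\one$. Thus $T$ permutes the vertices of the cube $[-1,1]^N$, and hence its facets, so $T$ is a signed permutation matrix. Taking absolute values of the entries in (\ref{T}) with $S=I$ shows that the underlying permutation takes $A$ to $A'$.

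It remains to match the roots. Let this permutation send $i$ to $j$, and put $M=B'^{\,r}$. By (\ref{T}),
\[
e_{i'}^TM=\ell T^{-1}=\pm e_j^T\,(TB^rT^{-1}),
\]
and $TB^rT^{-1}$ agrees with $M$ up to the signs of its entries. So rows $i'$ and $j$ of $M$ agree in absolute value, which gives $|M_{jj}M_{i'i'}|=|M_{ji'}M_{i'j}|$. But $r$ is even, so $\operatorname{diag}(\pi')M$ is symmetric and positive definite. Its $2\times2$ principal minors are positive, which forces $j=i'$. This proves Theorem 1.

\section{Coupled tent maps and single time series}

We now prove Theorem 2. Let $f$ be the tent map, $\varepsilon\le1/25$ and $b=25/23$. Since $\|I-A\|=2\varepsilon$, the Neumann series gives $\|B-I\|\le b-1$ and $\|B\|\le b$. The hyperplanes $x_j=1/2$ divide $Q$ into $2^N$ closed boxes. On each of them $F$ is affine, with Jacobian $\Lambda=2^N\det A$ in absolute value. A {\it cylinder of order $n$} is the set of points that visit a prescribed sequence of $n$ boxes. It is a convex polytope of diameter at most $(b/2)^n$. We count cylinders by their sequences.

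Uniqueness of the absolutely continuous invariant measure, for a range of couplings independent of the system size, goes back to Keller for coupled tent maps \cite{keller}, and to Keller and Liverani for more general lattices \cite{KL}. We need in addition pointwise bounds on the density on arbitrary graphs, so we give a complete proof. The role of a bound on boundary cylinders is familiar from \cite{BPS}. We obtain that bound from a Lasota--Yorke type inequality for volumes of coordinate projections, which are the $\ell^1$ intrinsic volumes of \cite{leinster}.

\subsection{Growth of cylinders and cubes}

\begin{lemma}
There are $C$ and $\kappa<1$ such that every compact convex set $K\subset Q$ meets at most $C\Lambda^n(\vol K+\kappa^n)$ cylinders of order $n$.
\end{lemma}

\begin{pf}
For a set $\mathcal I$ of nodes, let $|K|_{\mathcal I}$ be the $(N-|\mathcal I|)$-dimensional volume of the projection of $K$ that deletes the coordinates in $\mathcal I$. If all coordinates are deleted, it equals $1$ for nonempty $K$. For a positive vector $\rho$ put
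\[
V_m(K,\rho)=\sum_{|\mathcal I|=m}|K|_{\mathcal I}\prod_{j\in\mathcal I}\rho_j .
\]
This quantity is subadditive in $K$. It is the coefficient of $t^m$ in $\vol(K+tR_\rho)$, where $R_\rho$ is the centred box with side lengths $\rho_j$. For convex compact sets $K$ and $K'$, the coefficients of the polynomial $\vol(K+tK')$ are positive multiples of mixed volumes, and so are monotone in $K'$ \cite{schneider}.

We use three rules. Here $|B|$ is the matrix of absolute values of the entries of $B$.

(a) If $K$ lies in one box, then $V_m(F(K),\rho)\le\Lambda V_m(K,|B|\rho/2)$. Indeed, the inverse of the linear part of $F$ maps $R_\rho$ into $R_{|B|\rho/2}$.

(b) If $K$ is cut along $x_j=1/2$, the sum of $V_m(\cdot,\rho)$ over the two pieces is at most $V_m(K,\tilde\rho)$, where $\tilde\rho$ is $\rho$ with its $j$th entry doubled. Indeed, $|\cdot|_{\mathcal I}$ is additive for $j\notin\mathcal I$, and at most doubles otherwise.

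(c) If $K$ is cut by a coordinate grid of mesh $\delta=1/20$, the sum of $V_m(\cdot,\one)$ over the pieces is at most $2^mV_m(K,\one)+C\sum_{m'<m}V_{m'}(K,\one)$. Indeed, an interval of length $L$ meets at most $2+L/\delta$ grid intervals. So cutting in a direction $j\in\mathcal I$ replaces $|K|_{\mathcal I}$ by at most $2|K|_{\mathcal I}+\delta^{-1}|K|_{\mathcal I\setminus\{j\}}$, while cutting in the other directions leaves it unchanged.

Let $K_0$ be one piece of the grid. For $t=0,1,2$, the set $F^t(K_0)$ has diameter at most $1/5$. A coordinate equal to $1/2$ is at least $1-\varepsilon$ one step later, and at most $3\varepsilon$ two steps later. Hence each hyperplane $x_j=1/2$ meets at most one of these three sets.

Let $\Gamma_t$ be the diagonal matrix with entry $2$ if $x_j=1/2$ meets $F^t(K_0)$, and $1$ otherwise. Then $\|\Gamma_0\Gamma_1\Gamma_2\|\le2$. By (a) and (b), the sum of $V_m(F^3(K_0\cap\mathcal C),\one)$ over the cylinders $\mathcal C$ of order three is at most $\Lambda^3V_m(K_0,\rho)$, where
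\[
\rho=\tfrac18\,\Gamma_0|B|\Gamma_1|B|\Gamma_2|B|\one .
\]
Using $|B|\le I+|B-I|$ in the first two factors $|B|$, we get
\[
\|\rho\|\le\tfrac b8\,[2+8(b^2-1)]<0.47 .
\]

Let $v_m(l)$ be $\Lambda^{-3l}$ times the sum of $V_m(F^{3l}(K\cap\mathcal C),\one)$ over the cylinders of order $3l$. Then $v_0(l)=\vol K$ and $v_m(0)\le2^N$. Rule (c) and the bound on $\rho$ give
\[
v_m(l+1)\le0.94^m\,v_m(l)+C\sum_{m'<m}v_{m'}(l).
\]
By induction on $m$, $v_m(l)\le C(\vol K+0.95^l)$. Finally, $\Lambda^{3l}v_N(l)$ is the number of cylinders of order $3l$ that meet $K$, and this number does not decrease with the order. The lemma follows with $\kappa=0.95^{1/3}$.
\end{pf}

\begin{lemma}
For every nonempty open set $O\subset Q$, some $F^n(O)$ contains a neighbourhood of $c$.
\end{lemma}

\begin{pf}
Take an axis-parallel cube of side $L\le2/5$. Call a coordinate {\it folded} if its range contains $1/2$. The image of the cube under $f$ contains a box whose folded sides are $[1-L,1]$ and whose other sides have length $2L$. Its side lengths $\rho$ satisfy $|B|\rho\le(2b-1)\rho$. Its image under $A$ therefore contains the box with side lengths $\theta\rho$, $\theta=1/(2b-1)$, centred at the image of its centre.

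The folded sides of this new box lie above $1-\varepsilon-L>1/2$. At the next application of $f$ they double, and the other sides do not shrink. So the image of the original cube under $F^2$ contains a cube of side $2\theta L/b>3L/2$. Repeating this, and passing to a subcube of side $2/5$ for the last step, we reach a cube of side $3/5$ in $Q$. It has $c$ in its interior.
\end{pf}

\subsection{The stationary state}

Let $\mathcal L$ be the transfer operator of $F$ on densities. Let $\psi$ be the indicator of a union of cylinders of a fixed order. For $n$ at least that order,
\[
\mathcal L^n\psi=\Lambda^{-n}\sum_{\mathcal C}1_{F^n(\mathcal C)},
\]
with the sum over certain cylinders of order $n$. By Lemma 4 this is bounded independently of $n$ and $\psi$.

Fix $k$. The finitely many hyperplanes that define the polytopes $F^l(\mathcal C)$, with $\mathcal C$ of order $l\le k$, cut $Q$ into open convex {\it cells}. Let $y,y'$ lie in one cell, and suppose that $y\in F^n(\mathcal C)$ and $y'\notin F^n(\mathcal C)$. Let $\mathcal C_l$ be the cylinder given by the last $l$ boxes of $\mathcal C$, and take the least $l$ with $y'\notin F^l(\mathcal C_l)$. Then $l>k$.

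The segment from $y$ to $y'$ lies in $F^{l-1}(\mathcal C_{l-1})$, but its $l$th affine preimage leaves the first box of $\mathcal C_l$. Hence $\mathcal C_l$ meets one of the $3N$ hyperplanes $x_j\in\{0,1/2,1\}$. By Lemma 4 there are at most $C(\Lambda\kappa)^l$ such $\mathcal C_l$, and at most $C\Lambda^{n-l}$ choices for the first $n-l$ boxes. Summing over $l>k$ gives
\begin{equation}
\text{essential oscillation on each cell}\ \le\ C\kappa^k,\quad\text{for every }k,
\label{osc}
\end{equation}
for $\mathcal L^n\psi$, with $C$ independent of $n$ and $\psi$. The functions that satisfy (\ref{osc}) form a closed convex subset of $L^1$, which is therefore weakly closed.

Let $h$ be a weak limit point of the averages $n^{-1}\sum_{t<n}\mathcal L^t1$. It is a bounded invariant density, and we put $d\mu=h\,dx$. Let $\Omega=F^{-1}\Omega$ have positive volume. Then $\mathcal L^t1_\Omega=1_\Omega\mathcal L^t1$, so the corresponding averages for $1_\Omega$ converge to $1_\Omega h$. This function is invariant and has integral $\vol\Omega$. It satisfies (\ref{osc}), because $1_\Omega$ is an $L^1$ limit of functions $\psi$ as above and $\mathcal L$ does not increase $L^1$ distances.

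Taking $k$ large, we find a cell on which $1_\Omega h\ge\frac12\vol\Omega$ almost everywhere. By Lemma 5 and invariance, $1_\Omega h$ is bounded away from zero near $c$. In particular, $\Omega$ and its complement cannot both have positive volume.

Thus $\mu$ is ergodic. For a bounded measurable observable, the set where its time average converges to its $\mu$-mean is invariant. It has positive volume by Birkhoff's theorem, and hence full volume. This gives both the statement on frequencies and the uniqueness of $\mu$.

With $\Omega=Q$ we see that $h$ is bounded away from zero near $c$. Every $\xi\one$ with $0<\xi<1$ equals $F^n(c+2^{-n}\xi\one)$ for large $n$, and $F^n$ is a local diffeomorphism there. By invariance, $\mu$ is regular.

\subsection{Network size and Lyapunov exponents}

The measure $\mu$ is carried by $AQ$, so $P_a(\alpha^{m+1})=\mu(E_m(a))$. This is at most $C2^{-Nm}$ by Lemma 1(i). By invariance and Lemma 1(iii), it is at least $\mu(U_m(a))\ge C^{-1}2^{-Nm}$ for large $m$. This proves (\ref{size}).

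Let $1/4<a<1/2$ and $\omega=\alpha^{n-2}\beta\beta$, with $n$ large. Suppose that a point of $AQ$ produces $\omega^k$. During each run its orbit lies in $[0,1/2)^N$, by Lemma 1(ii). At each $\beta$ that immediately precedes a run it is near $\one$, by $(*)$. So the box is undetermined at no more than $k+1$ times. Each cylinder of order $nk$ has volume at most $\Lambda^{-nk}$, and therefore
\[
P_a(\omega^k)\le C\,2^{Nk}\Lambda^{-nk}.
\]

For the lower bound, let $O=\{y:\|y-c\|\le2^{-n}\}$. For $y\in O$ and $l\le n$ we have $\|B^ly-c\|\le(b/2)^n$, which is small. Hence the $2^N$ inverse branches $G_{\sigma,n}(y)=c+2^{-n}\hat\sigma B^ny$ map $O$ to disjoint subsets of $O$. The orbit of $G_{\sigma,n}(y)$ starts near $c$, passes near $\one$, and then visits $2^{-l}B^ly$ for $l=n-2,\dots,1$. It thus produces $\beta\beta\alpha^{n-2}$.

The images of $O$ under all $k$-fold compositions have total volume $2^{Nk}\Lambda^{-nk}\vol O$, and $h$ is bounded away from zero on them. Their points produce $\omega^{k-1}$ from time $2$ on. By stationarity,
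\[
P_a(\omega^{k-1})\ge C^{-1}2^{Nk}\Lambda^{-nk},
\]
with $C$ independent of $k$. The limit in (\ref{lyap}) is therefore $N\ln2-n\ln\Lambda$. Since the Jacobian is constant, $\sum_j\chi_j=\ln\Lambda$. This proves Theorem 2.

\section{Conclusion}

We have shown that two-symbol statistics at one node determine a network of coupled logistic or tent maps, with no restriction on its size or symmetry. For weakly coupled tent maps the information is present in almost every single time series. Two explicit families of words then give the number of nodes and the sum of the Lyapunov exponents. For generic thresholds, exact homogeneity of the symbolic dynamics is equivalent to vertex-transitivity.

The results have limits. For logistic maps, and for tent maps with $\varepsilon>1/25$, they concern an ensemble of initial conditions rather than one orbit. Where the network synchronizes, the information we use lies in the transients. We have shown that the exceptional thresholds for a pair of networks are nowhere dense, but not that they have measure zero. Finally, the words in the proofs are long and exponentially rare, so the theorems do not explain the success of the short time series used in \cite{JJA}. How long a record is needed for a given graph, and whether similar results hold for H\'enon maps, remain open.

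\begin{thebibliography}{99}
\bibitem{kaneko} K. Kaneko (ed.), {\it Theory and Applications of Coupled Map Lattices} (Wiley, Chichester, 1993).
\bibitem{JJA} S. Jalan, J. Jost and F. M. Atay, Chaos {\bf 16}, 033124 (2006).
\bibitem{JAJ} S. Jalan, F. M. Atay and J. Jost, arXiv:nlin/0510057.
\bibitem{AJJ} F. M. Atay, S. Jalan and J. Jost, Phys. Lett. A {\bf 375}, 130 (2010).
\bibitem{pethel} S. D. Pethel, N. J. Corron and E. Bollt, Phys. Rev. Lett. {\bf 96}, 034105 (2006).
\bibitem{topal} I. Topal and D. Eroglu, arXiv:2304.02670.
\bibitem{ma} {\it A statistical inference approach to structural reconstruction of complex networks from binary time series}, arXiv:1801.09193.
\bibitem{hidden} {\it Inferring network structure with unobservable nodes from time series data}, arXiv:2202.10144.
\bibitem{ident} R. Anantharaman, R. Vizuete, J. M. Hendrickx and A. Mauroy, arXiv:2603.03943.
\bibitem{garin} F. Garin and Y. Yuan, arXiv:1309.3151.
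\bibitem{haehne} H. Haehne, J. Casadiego, J. Peinke and M. Timme, Phys. Rev. Lett. {\bf 122}, 158301 (2019).
\bibitem{tyloo} M. Tyloo and R. Delabays, arXiv:2009.03824.
\bibitem{porfiri} M. Porfiri, Phys. Rev. Lett. {\bf 124}, 168301 (2020).
\bibitem{whalen} A. J. Whalen, S. N. Brennan, T. D. Sauer and S. J. Schiff, Phys. Rev. X {\bf 5}, 011005 (2015).
\bibitem{takens} F. Takens, Lecture Notes in Mathematics {\bf 898}, 366 (Springer, 1981).
\bibitem{schutz} M. P. Sch\"utzenberger, Information and Control {\bf 4}, 245 (1961).
\bibitem{keller} G. Keller, {\it Mixing for finite systems of coupled tent maps}, Proc. Steklov Inst. Math. {\bf 216} (1997).
\bibitem{KL} G. Keller and C. Liverani, Commun. Math. Phys. {\bf 262}, 33 (2006).
\bibitem{BPS} J. Buzzi, F. Paccaut and B. Schmitt, Ergodic Theory Dynam. Systems {\bf 21}, 1035 (2001).
\bibitem{leinster} T. Leinster, Adv. Appl. Math. {\bf 49}, 81 (2012).
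\bibitem{schneider} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. (Cambridge University Press, 2014), Sec. 5.1.
\end{thebibliography}

\end{document}
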